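# Dominating Barnette graphs is hard unless it is trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vertex set $S$ is a *$(\sigma,\rho)$-set* if every vertex of $S$ has a number of neighbors in $S$ that belongs to $\sigma$, and every other vertex has a number that belongs to $\rho$. Dominating sets, perfect codes, induced matchings and perfect matching cuts are all of this form. We classify all the problems of minimizing or maximizing a $(\sigma,\rho)$-set in 3-connected cubic bipartite planar graphs, or *Barnette graphs*. Either the optimum depends only on the number $n$ of vertices, or the problem is NP-complete and, under the Exponential-Time Hypothesis, has no $2^{o(\sqrt n)}$-time algorithm. None of the easy cases uses 3-connectivity. Bonnet, Chakraborty and Duron asked whether Barnette graphs are simpler in some way other than hamiltonicity. For this whole family of problems, they are not. In particular, Dominating Set and Independent Dominating Set are NP-complete in Barnette graphs.

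## 1 Introduction

Few natural problems are known to be NP-complete in Barnette graphs. Feder, Hell and Subi proved this for Distance-2 4-Coloring [4]. Bonnet, Chakraborty and Duron [2] added Perfect Matching Cut, which asks for a vertex bipartition in which every vertex has exactly one neighbor on the other side.

The authors of [2] also reviewed the problems known to be hard in cubic bipartite planar graphs. They noticed that the reductions for Hamiltonian Cycle, Hamiltonian Path, $P_3$-Packing and Independent Dominating Set all fail to be 3-connected. For Dominating Set they knew of no hardness proof even without 3-connectivity. This led them to ask if 3-connectivity simplifies these graphs in a way that goes beyond hamiltonicity.

Barnette's conjecture has since been proved [13] (see also the exposition by Li [8]): every Barnette graph is hamiltonian. Three of the four problems above therefore do become trivial. In this paper we look for a similar collapse among domination-type problems, and show that there is none.

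We work in Telle's framework [14]. Let $\sigma,\rho\subseteq\{0,1,2,3\}$. A set $S$ of vertices of a cubic graph is a *$(\sigma,\rho)$-set* if
$$|N(v)\cap S|\in\sigma \text{ for all } v\in S,\qquad |N(v)\cap S|\in\rho\text{ for all } v\notin S.$$
Given a graph and an integer $k$, Min-$(\sigma,\rho)$ asks for such a set of size at most $k$, and Max-$(\sigma,\rho)$ for one of size at least $k$. The complements of the $(\sigma,\rho)$-sets are exactly the $(3-\rho,3-\sigma)$-sets. So Max-$(\sigma,\rho)$ is equivalent to Min-$(3-\rho,3-\sigma)$, and it is enough to classify the minimization problems.

Call $(\sigma,\rho)$ *degenerate* if one of the following holds:

- (a) $0\in\rho$;
- (b) $\rho=\emptyset$ or $\sigma\subseteq\{3\}$;
- (c) $0\in\sigma$ and $\rho=\{3\}$;
- (d) $(\sigma,\rho)$ is $(\{0\},\{2\})$, $(\{0,3\},\{2\})$ or $(\{1\},\{3\})$.

**Theorem 1.** *If $(\sigma,\rho)$ is degenerate, then the existence and the minimum size of a $(\sigma,\rho)$-set in a connected cubic bipartite planar graph depend only on its number of vertices. Otherwise, Min-$(\sigma,\rho)$ is NP-complete in Barnette graphs.*

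This gives 87 NP-complete minimization problems, and as many maximization problems. They include Dominating Set, Independent Dominating Set, Total Dominating Set, Double Dominating Set, 2-Dominating Set, Total Vertex Cover, Induced Matching, Dissociation Set, 2-Packing and Maximum Induced 2-Regular Subgraph.

On the way, we settle the existence problems in which both numbers of neighbors are prescribed exactly. Their input is just a graph.

**Theorem 2.** *Let $p\in\{0,1,2\}$ and $q\in\{1,2,3\}$. A Barnette graph always has a $(\{p\},\{q\})$-set if $(p,q)=(0,3)$, and never has one if $(p,q)\in\{(0,2),(1,3)\}$. In the six other cases, deciding if it has one is NP-complete.*

The case $(2,1)$ is the theorem of [2], which we use, and $(1,2)$ follows from it at once. The new hard cases are *perfect codes* $(0,1)$, *total perfect codes* $(1,1)$, and their complements. The cases $(0,2)$ and $(1,3)$ correspond to *dominating induced matchings*, whose existence is NP-complete in cubic graphs [6]. So there is a real simplification here, but planarity and bipartiteness alone cause it.

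Several of our problems were known to be hard in larger classes. This is so for Perfect Code in cubic planar graphs [7], for Independent Dominating Set in cubic bipartite planar graphs [10], and for Induced Matching and Dissociation Set in subcubic bipartite graphs [11, 1]. Moore and Robson [12] proved the hardness of exactly covering one side of a cubic bipartite planar graph by the other, which is half of a total perfect code.

Our answer to the question of [2] is limited to the problems in Theorems 1 and 2. We do not classify the mere existence of $(\sigma,\rho)$-sets for arbitrary $\sigma$ and $\rho$. We also leave open the complexity of *finding* a hamiltonian cycle in a Barnette graph.

**Tight subexponential bounds.** Every problem in Theorem 1 can be solved in time $2^{O(\sqrt n)}$ in cubic planar graphs, by dynamic programming [15] over a tree-decomposition of width $O(\sqrt n)$. Our reductions have linear size. They start from planar 3-SAT, 3-Coloring and Independent Set, which have no $2^{o(\sqrt n)}$-time algorithm under the Exponential-Time Hypothesis [3, Chapter 14]. The reduction of [2] gives the same bound for Perfect Matching Cut. The lower bound thus holds for all the hard problems of Theorems 1 and 2.

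**Outline of the proof.** Let $p=\min\sigma$ and $q=\min\rho$. Counting edges gives a lower bound on the size of a $(\sigma,\rho)$-set, attained exactly by the $(\{p\},\{q\})$-sets. Hence Theorem 2 implies most of Theorem 1.

To prove Theorem 2, we join prisms by short ladders. Codes are periodic along a ladder. If its length is a multiple of the period, the ladder leaves the codes of both prisms unchanged and imposes one constraint between them. Any bridgeless plane network of such ladders gives a Barnette graph.

When $(p,q)$ is $(0,2)$ or $(1,3)$, the counting bound is never attained. The problems of this kind fall into five groups. Two of them yield to the construction for total perfect codes. For the other three, we embed a hard subcubic instance in a Barnette graph as an induced subgraph. We then replace each remaining vertex by a gadget that contributes a fixed amount to the optimum. To treat a whole group at once, we bound the optimum under the weakest constraints of the group, and attain the bound under the strongest.

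## 2 Preliminaries

Graphs are simple unless they are called multigraphs. The two sides of a bipartite graph are *black* and *white*. We write $\alpha(G)$ for the independence number of $G$. A cubic graph is 3-connected if and only if it is 3-edge-connected. We use the NP-completeness of 3-SAT with a planar variable-clause incidence graph [9], and of 3-Coloring and Independent Set in planar graphs [5].

A *tripole* is a Barnette graph with one vertex deleted. Its three vertices of degree 2 are its *terminals*. To *substitute* a tripole for a vertex $v$ is to delete $v$ and match its three neighbors to the terminals. This is the usual star product, and it turns a Barnette graph into a Barnette graph. The terminals take the color of $v$.

The *tube* $T_j$ consists of a *center* $z$ and of concentric 6-cycles $L_1,\dots,L_j$, its *layers*. The vertices of a layer are alternately *inner* and *outer*. The center is adjacent to the inner vertices of $L_1$, and the outer vertices of $L_i$ are matched to the inner vertices of $L_{i+1}$. The tube $T_1$ is the cube minus a vertex, and $T_{j+1}$ arises from $T_1$ by substituting $T_j$ for the center. So tubes are tripoles. In $T_1$ we call the terminals $x_1,x_2,x_3$ and the inner vertices $y_1,y_2,y_3$, with $x_i$ adjacent to $y_j$ if and only if $i\ne j$.

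A *prism* of even length $\ell$ consists of two concentric $\ell$-cycles joined by $\ell$ *rungs*. The outer cycle is $o_0o_1\dots o_{\ell-1}$ in clockwise order, and $o_j$ is black for even $j$. *Column* $j$ consists of the two ends of the rung at $o_j$. *Port* $j$ is the edge $o_jo_{j+1}$.

## 3 Proof of Theorem 2

### 3.1 Preparatory lemmas

**Lemma 3.** *No cubic bipartite planar graph has a $(\{0\},\{2\})$-set or a $(\{1\},\{3\})$-set.*

*Proof.* By complementation, it suffices to rule out a $(\{0\},\{2\})$-set $S$ in a cubic bipartite plane graph $G$. The edges of $G-S$ form a perfect matching $M$ of $G-S$. Every other edge has exactly one end in $S$. Thus, within a component of $G-M$, all vertices outside $S$ have the same color. Consequently each edge of $M$ joins two different components of $G-M$.

Choose a component $K$ of $G-M$ with as few vertices of $G$ as possible inside its bounded faces. There are none, since a component lying in such a face would be a better choice. So each vertex of $K-S$ has its edge of $M$ in the outer face of $K$. This vertex has degree 2 in $K$, hence both of its edges in $K$ are on the outer face. Therefore every edge of $K$ is on the outer face.

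As $K$ has minimum degree 2, an end block of $K$ is 2-connected, and by the above it is a cycle. This cycle has length at least 4, so it contains two vertices of $S$. Both have degree 3 in $K$ and are thus cutvertices of $K$. This is impossible in an end block. ∎

**Lemma 4.** *Let $u_0\dots u_5$ and $v_0\dots v_5$ be disjoint paths of a cubic graph, with $u_i$ adjacent to $v_i$ for $1\le i\le4$. A perfect code $C$ meets these paths in $\{u_i: i\equiv s\}\cup\{v_i:i\equiv s+2\}$ for some $s\in\mathbb Z_4$.*

*Proof.* Every closed neighborhood contains exactly one vertex of $C$. One of $u_2,v_2,u_3,v_3$ is in $C$, since otherwise $C$ would contain the adjacent vertices $u_1,v_1$. By symmetry, say $u_2\in C$. The closed neighborhoods of $u_1,u_2,u_3,v_2$ exclude $u_0,u_1,u_3,u_4,v_1,v_2,v_3$ from $C$. Those of $v_1$ and $v_3$ then force $v_0,v_4\in C$. Those of $u_4$ and $v_4$ exclude $u_5$ and $v_5$. ∎

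### 3.2 Networks of prisms are Barnette

Let $ab$ and $a'b'$ be ports of two different prisms, both written clockwise, such that $a$ and $a'$ have the same color. We link them in one of two ways.

- A *splice* deletes $ab$ and $a'b'$, and adds $ab'$ and $a'b$.
- A *$k$-tie*, for $k\in\{4,6\}$, subdivides the two ports into paths $u_0u_1\dots u_{k+1}$ and $v_0v_1\dots v_{k+1}$, where
$$u_0=a,\quad u_{k+1}=b,\quad v_0=b',\quad v_{k+1}=a'.$$
It then adds the rungs $u_iv_i$ for $1\le i\le k$.

A *network* is a connected, bridgeless, loopless plane multigraph $\mathcal N$ with at least one edge, together with the following data. Each edge is declared a splice or a tie, and the splices form a matching. Each end of an edge has a *label* in $\{0,\dots,4\}$, and the two labels of an edge have the same parity.

The graph $G(\mathcal N)$ has a prism of length $12d$ for each node of degree $d$. Number the edges at this node $0,\dots,d-1$ clockwise. If edge $i$ has label $\lambda$ at the node, assign port $12i+\lambda$ to it. Finally, link the two ports of each edge as declared.

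**Lemma 5.** *The graph $G(\mathcal N)$ is Barnette, and each of its vertices lies in a $2\times3$ grid subgraph.*

*Proof.* The graph is cubic. It is bipartite because $a$ and $b'$ have different colors and $k$ is even. Draw the prisms in small disks around the nodes. Along an edge of $\mathcal N$, the vertex $a$ faces $b'$ and $b$ faces $a'$, so the links create no crossing. The last claim holds since linked ports of a prism are at least eight columns apart and $k\ge4$.

Suppose that some cut has at most two edges. Each prism is present in $G(\mathcal N)$ as a subdivision, a spliced port being replaced by a path through the other prism. Prisms are 3-edge-connected, so the original vertices of each prism lie on a single side.

If both sides contain a prism, then at least two links join prisms on different sides, since $\mathcal N$ is connected and bridgeless. Each link contains two disjoint paths between its prisms, so the cut has at least four edges.

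Hence one side consists only of new vertices of ties. A component of this side is either a tree, and then has at least three outgoing edges, or it meets both paths of its tie, and then has at least four. This is a contradiction. ∎

### 3.3 Perfect codes

By Lemma 4, a prism whose length is a multiple of 4 has exactly four perfect codes. The code of *state* $s\in\mathbb Z_4$ consists of the outer vertices in columns $j\equiv s$ and the inner vertices in columns $j\equiv s+2$. We encode $s$ by two independent bits: $f=1$ if $s\in\{0,1\}$, and $g=1$ if $s\in\{1,2\}$. A port with label $0$, $1$ or $2$ then contains $f$, $g$ or $1-f$ vertices of the code, respectively.

**Lemma 6.** *Suppose that all ties of $\mathcal N$ are 4-ties, and that all splices have both labels $0$. Then $G(\mathcal N)$ has a perfect code if and only if the prisms can be given states such that:*

1. *the two ports of each tie contain exactly one code vertex in total;*
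2. *two spliced prisms have the same $f$, and if $f=1$ they also have the same $g$.*

*Proof.* Let $C$ be a perfect code. Write $[x]=1$ if $x\in C$ and $[x]=0$ otherwise. For a tie, Lemma 4 gives
$$[u_1]=[b],\quad[u_4]=[a],\quad[v_1]=[a'],\quad[v_4]=[b'],\quad [a]+[b]+[a']+[b']=1.$$
By the first four equalities, $C$ restricts to a perfect code of the graph in which all ties are undone. The fifth is condition 1.

In that graph, consider a splice. Sum $|N[x]\cap C|=1$ over the vertex set $P$ of the prism containing $a$ and $b$. We obtain
$$|P|=4|C\cap P|-[a]-[b]+[a']+[b'].$$
As $4$ divides $|P|$, we have $[a]+[b]=[a']+[b']$. The set $C$ is independent and $ab',a'b$ are edges, so $[a]=[a']$ and $[b]=[b']$. Thus the splice can be undone too, and $C$ gives each prism a state. The last two equalities are condition 2.

Conversely, take states satisfying both conditions. By condition 2, the union of their codes remains a perfect code after splicing. By condition 1, one of the four patterns of Lemma 4 agrees with it on $a,b,a',b'$ in each tie. Extending the code by these patterns gives a perfect code of $G(\mathcal N)$. ∎

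**Lemma 7.** *Deciding if a Barnette graph has a perfect code is NP-hard.*

*Proof.* Take a planar 3-SAT formula. By repeating literals, we give every clause exactly three. By adding clauses $x\vee\neg x\vee y$, we make the incidence multigraph connected.

In a plane drawing of this multigraph, replace each clause by a 6-cycle $c_1d_1c_2d_2c_3d_3$, with $c_i$ adjacent to the variable of the $i$-th literal. Double every edge incident to a variable. The result is bridgeless, and we make it a network as follows.

- Each $c_id_i$ is a splice with labels $0,0$.
- Each $d_ic_{i+1}$ (indices modulo 3) is a 4-tie with labels $1,1$.
- Each edge from $c_i$ to a variable $x$ is a 4-tie with label $0$ at $c_i$. Its label at $x$ is $0$ if the literal is $x$, and $2$ if it is $\neg x$.

Read $f(x)$ as the truth value of $x$. The conditions of Lemma 6 on $f$ say that $f(c_i)=f(d_i)$, and that this bit is 1 exactly when the $i$-th literal is false. Those on $g$ say that $g(d_i)\ne g(c_{i+1})$ for all $i$, and that $g(c_i)=g(d_i)$ whenever the $i$-th literal is false.

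If all three literals are false, then $g$ changes exactly three times around a cycle, which is impossible. Otherwise the constraints on $g$ form a union of paths, and can be met. So a perfect code exists if and only if the formula is satisfiable. ∎

### 3.4 Total perfect codes

Let $F$ be a connected plane graph with at least one edge. Replace each edge by three parallel 6-ties, with labels $(0,0)$, $(2,2)$ and $(4,4)$. Note that $0,2,4$ represent all residues modulo 3. This is a network, and we call the resulting Barnette graph $G_F$. Its vertex set is partitioned into *pieces*: the original vertices of a prism, or the twelve new vertices of a tie.

A *black cover* is a set $X$ of black vertices such that every white vertex has an odd number of neighbors in $X$. It is *exact* if this number is always 1, or equivalently, if $X$ contains a third of the black vertices. A piece is *full* if $X$ contains all of its black vertices, and *thin* if $X$ contains a third of them. White covers are defined symmetrically.

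**Lemma 8.** *Let $X$ be a black cover of $G_F$.*

1. *Every piece is full or thin.*
2. *A thin prism has a phase $\varphi\in\mathbb Z_3$ such that a port with label $\lambda$ has its black end in $X$ if and only if $\lambda\equiv\varphi\pmod 3$.*
3. *A tie is full if and only if the black ends of both its ports are in $X$.*

*Moreover, $G_F$ has an exact black cover if and only if $F$ is 3-colorable. The same statements hold with the colors exchanged.*

*Proof.* In a tie, consider the black vertices
$$a=u_0,\ v_1,\ u_2,\ v_3,\ u_4,\ v_5,\ u_6,\ v_7=a'.$$
The triples of consecutive terms are the neighborhoods of the six new white vertices. Each triple meets $X$ an odd number of times, so membership in $X$ is 3-periodic along the sequence. It follows that the tie is full or thin, and that it is full exactly when $a,a'\in X$.

By periodicity, the neighbor $u_6$ of $b$ is in $X$ if and only if $a$ is. Likewise, the neighbor $v_1$ of $b'$ is in $X$ if and only if $a'$ is. Hence $X$ restricts to a black cover of each unlinked prism. There too, the white neighborhoods consist of the black vertices of three consecutive columns. So $X$ contains all the black vertices of the prism, or those in one class of columns modulo 3. This proves items 1–3.

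If $X$ is exact, then every piece is thin. Two adjacent prisms have different phases, as otherwise one of their three ties would be full. Conversely, use a proper 3-coloring of $F$ as the phases. In each tie at most one of $a,a'$ is selected, and the selection extends to every third term of the above sequence. This is an exact cover.

For white covers, use the sequence $b'=v_0,u_1,v_2,\dots,u_7=b$. ∎

*Proof of Theorem 2.* A color class is a $(\{0\},\{3\})$-set, and Lemma 3 treats $(0,2)$ and $(1,3)$. The other problems are clearly in NP.

Lemma 7 gives $(0,1)$, and $(2,3)$ by complementation. A total perfect code is the union of an exact black cover and an exact white cover. So Lemma 8 gives $(1,1)$, and $(2,2)$ by complementation.

A $(\{2\},\{1\})$-set is a side of a perfect matching cut, whose existence is NP-hard to decide in Barnette graphs [2, Theorem 1]. Taking the symmetric difference of a set with a color class exchanges the edges that leave it with those that do not. This maps the $(\{2\},\{1\})$-sets onto the $(\{1\},\{2\})$-sets, and gives the last case. ∎

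## 4 Proof of Theorem 1

### 4.1 Five groups of problems remain

First let $(\sigma,\rho)$ be degenerate, and let $G$ be a connected cubic bipartite planar graph on $n$ vertices. In case (a) the empty set is a solution, so assume $0\notin\rho$. In case (b) the only candidate is $V(G)$, which is a solution exactly when $3\in\sigma$. In case (c) every solution is a vertex cover, so it has size at least $n/2$, and a color class is a solution.

In case (d), Lemma 3 treats the first and the third pair. For $(\{0,3\},\{2\})$, it shows that some vertex of a solution $S$ has three neighbors in $S$. This property passes to its neighbors, so $S=V(G)$.

Now let $(\sigma,\rho)$ be non-degenerate. Membership in NP is clear. Set $p=\min\sigma\le2$ and $q=\min\rho\ge1$, and note that $(p,q)\neq(0,3)$. Counting the edges that leave a $(\sigma,\rho)$-set $S$ gives $(3-p)|S|\ge q(n-|S|)$, that is,
$$|S|\ge\frac{qn}{3-p+q}.$$
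Equality holds if and only if $S$ is a $(\{p\},\{q\})$-set, and every such set is a $(\sigma,\rho)$-set. So Theorem 2 gives NP-hardness unless $(p,q)$ is $(0,2)$ or $(1,3)$. The non-degenerate pairs of that kind are the following.

| $\rho$ | $\sigma$ | Treated in |
|---|---|---|
| $\{2\}$ | $\{0,2\}$ or $\{0,2,3\}$ | Lemma 9 |
| $\{3\}$ | $\{1,3\}$ | Lemma 10 |
| $\{2,3\}$ | contains $0$ | Lemma 16 |
| $\{2\}$ | contains $0$ and $1$ | Lemma 17 |
| $\{3\}$ | $\{1,2\}$ or $\{1,2,3\}$ | Lemma 18 |

### 4.2 Reductions from 3-Coloring

In this subsection $n=|V(G_F)|$.

**Lemma 9.** *Let $\sigma$ be $\{0,2\}$ or $\{0,2,3\}$. Then $G_F$ has a $(\sigma,\{2\})$-set of size at most $2n/3$ if and only if $F$ is 3-colorable.*

*Proof.* If $F$ is 3-colorable, take the complement of a total perfect code.

Conversely, let $B$ be the complement of a solution of size at most $2n/3$. Each vertex of $B$ has exactly one neighbor in $B$, and no vertex at all has exactly two. We show that no vertex has three. Consider a $2\times3$ grid with rows $s_1s_2s_3$ and $t_1t_2t_3$.

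If $s_2$ has three neighbors in $B$, then $s_1,s_3,t_2\in B$ and $s_2\notin B$. The neighbor of $t_2$ in $B$ is then $t_1$ or $t_3$, and it has at least two neighbors in $B$, a contradiction. So $s_2$, and likewise $t_2$, has at most one neighbor in $B$. If $s_1$ has three neighbors in $B$, then $s_2,t_1\in B$, and $t_2$ has at least two. The other corners are symmetric.

By Lemma 5, every vertex thus has at most one neighbor in $B$. As $|B|\ge n/3$, the set $B$ is a total perfect code, and Lemma 8 applies. ∎

**Lemma 10.** *The graph $G_F$ has a $(\{1,3\},\{3\})$-set of size at most $2n/3$ if and only if $F$ is 3-colorable.*

*Proof.* If $F$ is 3-colorable, take all white vertices together with an exact black cover.

Conversely, let $S$ be such a set. Its black vertices form a black cover and its white vertices form a white cover. Also, $S$ meets every edge. No piece is thin in both colors, since $S$ would then meet at most two thirds of its rungs. So $S$ contains at least two thirds of each piece. As $|S|\le2n/3$, each piece is thin in one color and full in the other.

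Consider two adjacent prisms. Let $\varphi$ and $\psi$ be their phases, each taken in the color in which the prism is thin. If these colors differ, then a tie between them whose label is neither $\varphi$ nor $\psi$ modulo 3 is thin in both colors, by Lemma 8. So both prisms are thin in, say, black, and full in white. Their three ties are full in white, hence thin in black. This gives $\varphi\ne\psi$, and the phases properly 3-color $F$. ∎

### 4.3 Embedding a subcubic graph in a Barnette graph

**Lemma 11.** *Let $F$ be a subcubic planar graph without isolated vertices. In polynomial time, one can construct a Barnette graph $G$ with $O(|V(F)|)$ vertices and an induced subgraph $H$ of $G$ such that:*

1. *$H$ is a subdivision of $F$, the vertices of $F$ are black, and each edge of $F$ becomes a path of length $10$ modulo $12$;*
2. *each vertex outside $H$ has at most one neighbor in $H$, and those that have one are pairwise non-adjacent.*

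*Proof.* Attach leaves to $F$ until its original vertices all have degree 3, and call the result $F^+$. Extend $F^+$ to a plane triangulation. Its barycentric subdivision is a simple triangulation with even degrees, so the dual $G$ of that subdivision is Barnette.

The vertices of $F^+$ correspond to disjoint facial cycles of $G$, and the cycles of adjacent vertices are joined by an edge. Choose one such edge for each edge of $F^+$. In each cycle, choose a minimal subpath containing the ends of the chosen edges. We obtain a subdivision $H$ of $F^+$ as a subgraph of $G$.

Substitute $T_1$ for each white vertex of degree 3 in $H$. In $H$, replace this vertex by the tree with edges $x_1y_3$, $x_2y_3$, $y_3z$, $zy_1$, $y_1x_3$. The new branch vertex $y_3$ is black. Then remove from $H$ the paths leading to the added leaves. Now $H$ is a subdivision of $F$ in which the vertices of $F$ are black. In particular, each of its paths has even length and has an internal vertex.

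To *expand* a vertex $v$ of degree at most 2 in $H$, substitute $T_1$ for it. If $v$ has degree 1, replace it in $H$ by the terminal $x_1$ incident to its edge. If it has degree 2, replace it by the path $x_1y_3x_2$ between the terminals incident to its two edges. If $v$ is a vertex of $F$, then $x_1$ takes its role. Every edge of $G$ that is incident to a new vertex of $H$, and is not in $H$, has its other end outside $H$.

Expanding all vertices of degree at most 2 once therefore makes $H$ induced. Expanding an internal vertex of a path adds 2 to its length. At most five further expansions per path thus give item 1.

Finally, substitute $T_1$ for each vertex outside $H$. The neighbors of $H$ are now terminals, whose other two neighbors are not terminals. This gives item 2. ∎

### 4.4 Properties of three tripoles

A vertex set $B$ is a *dissociation set* if it induces a graph of maximum degree at most 1. It is *1-regular* if it induces a 1-regular graph, and adjacent vertices of $B$ are then *partners*. Let $d(G)$ and $m(G)$ be the maximum sizes of a dissociation set and of a 1-regular set of $G$. A set $A$ is *sparse* if it is independent and no vertex has three neighbors in $A$.

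A dissociation set has at most four vertices in a 6-cycle. If it has four, they are the ends of two opposite edges. We then call the cycle *heavy*. A heavy layer has two inner and two outer vertices in $B$, and these have no neighbor in $B$ outside the layer.

**Lemma 12.** *A dissociation set has at most 7 vertices in $T_2$.*

*Proof.* The center and $L_1$ form a copy of $T_1$. It is partitioned into the 4-cycle $zy_1x_3y_2$ and the path $x_1y_3x_2$, each containing at most two vertices of the set. This suffices unless $L_2$ is heavy. In that case the set avoids two outer vertices of $L_1$, say $x_1$ and $x_2$. So it has at most three vertices in the copy of $T_1$. ∎

**Lemma 13.** *Let $B$ be a 1-regular set of a graph in which $T_6$ was substituted for a vertex. Then $B$ has at most 20 vertices in $T_6$, and at most 19 if a terminal has its partner outside $T_6$.*

*Proof.* Let $b_i=|B\cap L_i|$, counting the center with $L_1$. If $z\in B$, then exactly one inner vertex of $L_1$ is in $B$, and its two neighbors in $L_1$ are not. In that case $b_1\le3$. So $b_i\le4$ for every $i$, with equality only for a heavy layer.

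Two consecutive layers cannot both be heavy. A layer between two heavy layers has at most two vertices in $B$. Hence any three consecutive $b_i$ sum to at most 10, which gives the first bound.

Suppose that $i\ge2$ and $b_i=3$. Then one or three vertices of $L_i$ have their partner outside $L_i$. If there are three, they are pairwise non-adjacent. In both cases they are all inner or all outer.

We claim that if $b_{i-2}+b_{i-1}+b_i=10$, and an outer vertex of $L_i$ has its partner outside $L_i$, then
$$(b_{i-2},b_{i-1},b_i)=(3,4,3).$$
Indeed $L_i$ is not heavy, so the only alternative is $(4,3,3)$. There the three vertices of $B\cap L_{i-1}$ have no partner in the heavy layer $L_{i-2}$, and none in $L_i$ by the previous paragraph. This is impossible by parity.

Now suppose that $B$ has 20 vertices in $T_6$, and that a terminal has its partner outside. The claim for $i=6$ shows that $L_5$ is heavy and $b_4=3$. So some vertex of $L_4$ has its partner in $L_3$. The claim for $i=3$ shows that $L_2$ is heavy and $b_1=3$. The three vertices counted by $b_1$ must then be partners of each other, a contradiction. ∎

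For the third tripole, let $U$ be the grid on $\{1,2,3,4\}\times\{1,2,3\}$ without the edge between $(2,2)$ and $(3,2)$. Its vertices of degree 2 are its four corners. Take three copies $U_0,U_1,U_2$ of $U$ and a new vertex $u$. For each $i\in\mathbb Z_3$, join $(1,1)$ of $U_i$ to $u$, and join $(1,3)$ of $U_i$ to $(4,1)$ of $U_{i+1}$. Call the resulting graph $W$. Its vertices of degree 2 are the three copies of $(4,3)$.

**Lemma 14.** *The graph $W$ is a tripole, and a sparse set has at most 13 vertices in $W$. Moreover, $W$ has an independent set $A_W$ of size 13 that avoids the terminals, such that each terminal has exactly one neighbor in $A_W$, and each vertex of $W-A_W$ has one or two.*

*Proof.* Join a new vertex to the three copies of $(4,3)$. The resulting cubic graph is bipartite, as one sees by coloring $(i,j)$ by the parity of $i+j$. It arises from the triangular bipyramid by replacing each vertex of degree 4 by a copy of $U$, respecting the cyclic order of the edges. So it is planar.

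The bipyramid is 3-connected, so a cut with at most two edges must split some $U_i$. As $U$ is 2-edge-connected, both edges of the cut lie in $U_i$. The rest of the graph and the four corners of $U_i$ are then on the same side. The other side is contained in $U_i$ minus its corners, which is a 6-cycle with two pendant vertices. It induces either a forest, and then has at least three outgoing edges, or a graph with one cycle and at least six vertices, and then has at least six. This is a contradiction, so $W$ is a tripole.

An independent set of size 3 in a $2\times3$ grid is the neighborhood of one of the two middle vertices. So a sparse set has at most two vertices in such a grid. The graph $W-u$ is partitioned into six of these grids, which gives the bound 13.

Let $A_W$ consist of $u$ and of $(1,2),(2,3),(3,1),(4,2)$ in each copy of $U$. The array below marks these vertices, and gives the number of neighbors in $A_W$ of the others.
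$$\begin{matrix}2&\bullet&2\\1&2&\bullet\\\bullet&2&1\\2&\bullet&1\end{matrix}$$
The terminal is the bottom right entry. ∎

### 4.5 Reductions from Independent Set

The next proof uses vertex stretching, which comes from [11, 1]. We include the argument.

**Lemma 15.** *Computing $d(H)$ and computing $m(H)$ are NP-hard for the pairs $(G,H)$ produced by Lemma 11. Each such $H$ has a maximum dissociation set whose complement is independent. It also has a maximum 1-regular set whose complement induces maximum degree at most 1.*

*Proof.* To *stretch* a vertex $v$ is to replace it by a path $v_1abv_2$, sharing the neighbors of $v$ between $v_1$ and $v_2$. We show that this increases both $d$ and $m$ by exactly 2.

Take a solution $B$ before stretching. If $v\notin B$, add $a$ and $b$. If $v\in B$, assume by symmetry that $v_2$ receives no neighbor in $B$, and replace $v$ by $v_1,b,v_2$.

Conversely, a dissociation set has at most three vertices on the path. If it has at most two, delete them. Otherwise they are $v_1,b,v_2$ up to symmetry, and we replace them by $v$. For a 1-regular set, at most two of its edges meet the path. If at most one does, delete its ends. If two do, then $v_1$ and $v_2$ are in the set, and one of them, say $v_1$, has its partner off the path. Delete $v_2$ and its partner, and replace $v_1$ by $v$.

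Now take a planar graph $J$, and attach a leaf to each vertex. The resulting graph has $d=|V(J)|+\alpha(J)$ and $m=2\alpha(J)$. Indeed, the vertices that belong to a dissociation set together with their leaf form an independent set. So does a choice of one non-leaf end in each edge of a 1-regular set. Both bounds are clearly attained.

Linearly many stretchings, each splitting off two consecutive edges at a vertex, turn this graph into a subcubic planar graph $F$. Apply Lemma 11 to $F$. Subdividing an edge three times is a stretching, and all paths of $H$ have length 1 modulo 3. So each of $d(H)$ and $m(H)$ determines $\alpha(J)$.

For the last two claims, start from an optimal set $B$ in $F$. Consider an edge $vw$ of $F$, whose path in $H$ has $3t$ internal vertices, where $t\ge3$. Select internal vertices according to the following word, read from $v$ to $w$.

| Ends | Word |
|---|---|
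| $v\in B$, $w\notin B$ | $(011)^t$ |
| $v,w\in B$ | $1(011)^{t-1}01$ |
| $v,w\notin B$, for dissociation sets | $(110)^{t-1}101$ |
| $v,w\notin B$, for 1-regular sets | $110(011)^{t-1}$ |

This gives a solution in $H$. It gains $2t$ vertices on each path, so it is optimal. The only adjacent unselected vertices are the two consecutive zeros in the last word. ∎

In the next two proofs, $(G,H)$ comes from Lemma 11, and $r=|V(G)\setminus V(H)|$.

**Lemma 16.** *If $0\in\sigma$, then Min-$(\sigma,\{2,3\})$ is NP-hard in Barnette graphs.*

*Proof.* Substitute $T_2$ for each vertex of $G-H$, and call the result $G'$. The complement of a solution is a dissociation set. By Lemma 12 it has at most $d(H)+7r$ vertices. By Lemma 15, it suffices to attain this bound with a dissociation set $B$ whose complement $S$ is independent.

In $H$, use the dissociation set of Lemma 15. In every tube, put the center and the outer vertices of $L_1$ in $B$. Call a tube *special* if it is adjacent to a vertex of $B\cap V(H)$. In a special tube, add the inner vertices of $L_2$. In any other tube, add the outer vertices of $L_2$.

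The required properties hold inside $H$ and inside each tube. The terminals of a special tube are in $S$. Their outside neighbors are in $B$, by item 2 of Lemma 11. A terminal of a non-special tube is in $B$, and has no neighbor in $B$ inside its tube. Its outside neighbor is either in $S$ or is another terminal of this kind. So $B$ is a dissociation set and $S$ is independent. ∎

**Lemma 17.** *If $\{0,1\}\subseteq\sigma$, then Min-$(\sigma,\{2\})$ is NP-hard in Barnette graphs.*

*Proof.* Substitute $T_6$ for each vertex of $G-H$, and call the result $G'$. The complement $B$ of a solution is 1-regular. Charge each vertex of $B\cap V(H)$ whose partner is in a tube to that tube. Each tube is charged at most once, and the uncharged vertices of $B\cap V(H)$ form a 1-regular set of $H$. Lemma 13 thus gives $|B|\le m(H)+20r$. By Lemma 15, it suffices to attain this bound with a 1-regular set $B$ whose complement $S$ induces maximum degree at most 1.

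In $H$, use the 1-regular set of Lemma 15. For a layer, write $\mathsf E$ for selecting the ends of two opposite edges, $\mathsf O$ for selecting the outer vertices, and $\mathsf I$ for selecting the inner vertices. Centers are not selected.

Call a tube *special* if it is adjacent to a vertex of $S\cap V(H)$. From $L_1$ to $L_6$, use the pattern $\mathsf{EOIOIE}$ in a special tube, choosing the last $\mathsf E$ to contain the terminal adjacent to $H$. Use $\mathsf{EOIEOI}$ in any other tube. Both patterns select a 1-regular set of 20 vertices.

Only special tubes have selected terminals. The outside neighbors of these terminals are in $S$, by item 2 of Lemma 11. So $B$ is 1-regular.

An unselected vertex of a layer has two neighbors in $B$ within that layer. A center has two neighbors in $B$ as well. For a vertex of $S\cap V(H)$, all neighbors outside $H$ are in $B$, and at most one neighbor in $H$ is in $S$. Hence each vertex of $S$ has at most one neighbor in $S$. ∎

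**Lemma 18.** *If $\sigma$ is $\{1,2\}$ or $\{1,2,3\}$, then Min-$(\sigma,\{3\})$ is NP-hard in Barnette graphs.*

*Proof.* The complement of a solution is sparse. Conversely, if $A$ is independent and every other vertex has one or two neighbors in $A$, then the complement of $A$ is a solution.

We reduce from Independent Set in subcubic planar graphs without isolated vertices. The planar problem reduces to this one with linear size: replacing a vertex by a 3-vertex path, with its neighbors shared between the two ends, increases $\alpha$ by 1.

Let $F$ be an instance, and apply Lemma 11. Every white vertex of $H$ has degree 2 in $H$. View these white vertices as the edges of a graph $F'$ on the black vertices of $H$. The paths of $H$ have length 2 modulo 4, so $F'$ arises from $F$ by subdividing each edge an even number of times. Subdividing an edge twice increases $\alpha$ by 1, hence $\alpha(F')$ determines $\alpha(F)$.

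For $e\in E(F')$, let $e'$ be the neighbor of $e$ outside $H$. By Lemma 11, the vertices $e'$ are distinct and pairwise non-adjacent, and $e$ is the only neighbor of $e'$ in $H$. Substitute $T_1$ for each $v\in V(F')$, and let $P_v$ be the induced path $x_1y_3x_2y_1x_3$ of this copy. Then substitute $W$ for every vertex that is neither on a path $P_v$ nor of the form $e$ or $e'$. Call the result $G'$, and let $r$ now be the number of copies of $W$. Set
$$c=13r+2|V(F')|+|E(F')|.$$

Let $A$ be a sparse set of $G'$, and let $I=\{v:|A\cap P_v|=3\}$. For $v\in I$, the set $A$ contains the three terminals of $P_v$. It contains at most one vertex of each pair $\{e,e'\}$. If both ends of $e$ are in $I$, then $e$ already has two neighbors in $A$, so neither $e$ nor $e'$ is in $A$. With Lemma 14 we get
$$|A|\le c+|I|-|E(F'[I])|\le c+\alpha(F').$$

Conversely, let $I$ be a maximum independent set of $F'$. Let $A$ consist of $x_1,x_2,x_3$ in $P_v$ for $v\in I$, of $y_1,y_3$ in $P_v$ for $v\notin I$, of all vertices $e'$, and of $A_W$ in each copy of $W$. This set is independent and has size $c+\alpha(F')$.

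A vertex of $P_v-A$ has one or two neighbors in $A$, all on $P_v$. A vertex $e$ has the neighbor $e'$ in $A$, and at most one more. In a copy of $W$, only terminals can gain a neighbor in $A$ from outside, and they then have two. So the complement of $A$ is a solution, and the minimum size of a solution is $|V(G')|-c-\alpha(F')$. ∎

Section 4.1 and Lemmas 9, 10, 16, 17 and 18 together prove Theorem 1.

## References

1. R. Boliac, K. Cameron, V. V. Lozin. On computing the dissociation number and the induced matching number of bipartite graphs. *Ars Combinatoria* 72, 2004.
2. É. Bonnet, D. Chakraborty, J. Duron. Cutting Barnette graphs perfectly is hard. arXiv:2302.11667, 2023.
3. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
4. T. Feder, P. Hell, C. Subi. Distance-two colourings of Barnette graphs. *European Journal of Combinatorics* 91, 2021.
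5. M. R. Garey, D. S. Johnson, L. Stockmeyer. Some simplified NP-complete graph problems. *Theoretical Computer Science* 1, 1976.
6. J. Kratochvíl. Regular codes in regular graphs are difficult. *Discrete Mathematics* 133, 1994.
7. J. Kratochvíl, M. Křivánek. On the computational complexity of codes in graphs. *MFCS*, 1988.
8. Z. Li. A note on the proof of Barnette's conjecture. arXiv:2610.30490, 2026.
9. D. Lichtenstein. Planar formulae and their uses. *SIAM Journal on Computing* 11, 1982.
10. Ya. A. Loverov, Yu. L. Orlovich. NP-completeness of the independent dominating set problem in the class of cubic planar bipartite graphs. *Journal of Applied and Industrial Mathematics* 14, 2020.
11. V. V. Lozin. On maximum induced matchings in bipartite graphs. *Information Processing Letters* 81, 2002.
12. C. Moore, J. M. Robson. Hard tiling problems with simple tiles. *Discrete & Computational Geometry* 26, 2001.
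13. OpenAI. Paired states and Hamiltonian cycles in cubic bipartite planar graphs. Preprint, github.com/openai/math, 2026.
14. J. A. Telle. Complexity of domination-type problems in graphs. *Nordic Journal of Computing* 1, 1994.
15. J. A. Telle, A. Proskurowski. Algorithms for vertex partitioning problems on partial $k$-trees. *SIAM Journal on Discrete Mathematics* 10, 1997.
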